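\documentclass[11pt,oneside]{article}
\usepackage{palatino}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\argmax}{argmax}

\title{\LARGE\bf The Convergence Rate of Fictitious Play in\\ Potential Games and Identical-Interest Markov Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
Fictitious play (FP) approaches the set of Nash equilibria in every potential game, and recent variants do the same in identical-interest Markov games. We determine how fast. In every finite potential game, and under any tie-breaking, the Nash gap after $k$ rounds is $O((\log k/k)^{2/3})$. With two players it is $O(\log k/k)$. Both bounds are attained, logarithms included. The exponent $2/3$ is already optimal for three players, and it remains optimal along paths with no ties. Potential games therefore have a universal convergence exponent, whereas zero-sum games were recently shown to have none. The upper bounds come from a theorem on identical-interest Markov games that covers both single-timescale and two-timescale step sizes and needs no genericity assumption. With suitable steps it gives value error $O(1/k)$ and Nash gap $O(k^{-2/3})$ for every discount factor.

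\section{Introduction}

Markov games (MGs) describe agents whose actions determine both their current payoffs and the state in which they next meet \citep{Shapley53}. When all agents receive the same payoff, an MG models a team. With a single state, such teams have the same best-response structure as potential games.

Fictitious play (FP) is the standard account of how myopic players might arrive at a Nash equilibrium (NE): each one best responds to the empirical frequencies of the others' past actions \citep{Brown51}. It converges in zero-sum games \citep{Robinson51} and in potential games \citep{MS96}. Both results have been carried over to MGs \citep{LPX20,SPO22,BL22,SZO22}.

How much these theorems explain depends on the speed of convergence. For zero-sum games the answer is negative. \citet{ALW26} showed that there is no $c>0$ for which the gap after $k$ rounds is $O(k^{-c})$ in every game. For potential games, the proof of \citet{MS96} gives only that the \emph{smallest} gap in the first $k$ rounds is $O(1/\log k)$. For MGs, \citet{SZO22} list the convergence rate, and the comparison of one timescale with two, among their open problems. We address the following question:

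\begin{center}
\emph{How fast does fictitious play approach equilibrium when the players have common interests?}
\end{center}

\paragraph{Contributions.} For classical discrete-time FP in $n$-player potential games we prove the following bounds on the Nash gap. The upper bounds hold in every game and for every tie-breaking rule.

\begin{center}
\begin{tabular}{l|l|l}
Nash gap & Upper bound & Lower bound\\ \hline
average over rounds $k$ to $2k$, $n\ge2$ & $\log k/k$ & $\log k/k$\\
round $k$, $n=2$ & $\log k/k$ & $\log k/k$\\
round $k$, $n\ge3$ & $(\log k/k)^{2/3}$ & $k^{-2/3}$; \ $(\log k/k)^{2/3}$ if $n\ge7$
\end{tabular}
\end{center}

For $n\ge8$, the lower bound $k^{-2/3}$ holds along a path on which all best responses are unique. The upper bounds extend to the dynamic of \citet{SZO22} in single-controller MGs, and to the synchronous dynamic of \citet{BL22} in all identical-interest MGs. In both cases the rate is an explicit function of the step sizes.

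The proofs rest on three ideas. First, just below any level of the potential, the Nash gap is at least the distance to that level, up to a higher-order term. The constant in this inequality is exactly one, which makes the rate independent of the game. Second, the gap is almost convex along an FP path, so it cannot have sharp peaks. The defect in convexity comes from third derivatives, which is why two players differ from three. Third, discretization errors can be used to push the potential slowly downward. The loss is then recovered in short bursts during which the gap is large.

\subsection{Related work}

\paragraph{Rates for fictitious play.} In zero-sum games, Karlin's conjectured rate $O(k^{-1/2})$ was refuted by \citet{DP14} with adversarial tie-breaking and by \citet{Wang25} without ties. \citet{ALW26} then obtained arbitrarily small exponents. Our lower bounds follow the conventions of these papers, including a prescribed first action. In potential games, \citet{BFH13}, \citet{PPSC23} and \citet{APPS26} give lower bounds that grow with the size of the game. These constrain the constants in our theorems but not the decay in a fixed game. For \emph{continuous-time} FP in potential games, \citet{Harris98} conjectured the rate $1/t$, and \citet{SK17} proved it for almost every game and initial condition. We study discrete time, where our lower bounds show that the rate $1/k$ is false.

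\paragraph{Fictitious play in MGs.} The dynamics below originate in \citet{LPX20} and \citet{SPO22}, who treat zero-sum MGs. \citet{BL22} prove convergence in identical-interest MGs when players share a continuation value. \citet{SZO22} allow each player her own continuation value when one player controls the transitions. \citet{DAS26} give payoff-based dynamics that reach approximate equilibria. These convergence theorems for identical-interest MGs give no rate.

\paragraph{Techniques.} Lemma~\ref{lem:mono} is a quantitative form of the approximate monotonicity argument of \citet{MS96}, \citet{BL22} and \citet{SZO22}. Lemma~\ref{lem:gap} is an inequality of {\L}ojasiewicz type, and proving such inequalities along semialgebraic curves is classical \citep{Kurdyka98}. For concave functions its one-shot form is the usual bound on suboptimality by the Frank--Wolfe gap; see, e.g., \citet{WPP23}. Lemma~\ref{lem:peak} uses a level-set iteration in the style of De Giorgi and Stampacchia.

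\subsection{Organization}

We set up the games in \S\ref{sec:games} and the dynamics in \S\ref{sec:FP}. The results and their proofs are in \S\ref{sec:results}, with the technical lemmas and the three constructions in the appendices. We discuss what remains open in \S\ref{sec:end}.

\section{Identical-Interest Markov Games}\label{sec:games}

An $n$-player identical-interest MG $\langle S,A,r,p,\gamma\rangle$ has a finite state set $S$, a finite set of action profiles $A=\prod_iA^i$, a common stage-payoff $r(s,a)$, transition probabilities $p(s'|s,a)$ and a discount factor $\gamma\in[0,1)$. It has a \emph{single controller} if $p$ depends on $a$ only through $a^1$. We write $(Pv)(s,a)=\sum_{s'}p(s'|s,a)v(s')$.

Let $X=\prod_i\Delta(A^i)$ be the set of mixed action profiles. A stationary profile $\pi:S\to X$ has value $V_\pi(s)$, the expected discounted sum of stage-payoffs from $s$. Its $Q$-function is $r+\gamma PV_\pi$.

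\begin{definition}[Nash gap]
The Nash gap of a stationary profile $\pi$ is
\[
\Gap(\pi)=\max_{i,s}\max_{\tilde\pi^i}\big\{V_{\tilde\pi^i,\pi^{-i}}(s)-V_\pi(s)\big\}.
\]
The profile is a stationary NE if $\Gap(\pi)=0$.
\end{definition}

A one-shot common payoff $F:A\to\R$ is extended multilinearly to $X$. The regret of action $a\in A^i$ at $x\in X$ is $R^i_a(F,x)=\max_bF(b,x^{-i})-F(a,x^{-i})\ge0$. We measure the one-shot Nash gap by
\begin{equation}\label{eq:Gamma}
\Gamma(F,x):=\sum_{i,a}x^i_aR^i_a(F,x)=\max_{y\in X}\nabla F(x)\cdot(y-x).
\end{equation}
This function is Lipschitz on bounded sets.

A one-shot game is a (weighted) \emph{potential game} with potential $F$ if each player's payoff differences from unilateral deviations are a fixed positive multiple of those of $F$. Its best responses are those of $F$, and its Nash gap is within constant factors of $\Gamma(F,\cdot)$.

All norms are maximum norms. The letters $C$ and $c$ in estimates denote positive constants that do not depend on $k$.

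\section{Fictitious Play in Markov Games}\label{sec:FP}

At stage $k$ the players hold beliefs $\pi_k:S\to X$, and player $i$ holds an estimate $Q^i_k:S\times A\to\R$. The initial beliefs are arbitrary, and the initial estimates equal a common, arbitrary $Q_0$. For every state $s$, player $i$ chooses
\[
a^i_k(s)\in\argmax_{a^i}Q^i_k(s,a^i,\pi^{-i}_k(s)),
\]
breaking ties in any way. The updates are
\begin{equation}\label{eq:FP}
\pi_{k+1}=\pi_k+\alpha_k(a_k-\pi_k),\qquad
Q^i_{k+1}=Q^i_k+\beta_k\big(r+\gamma Pv^i_k-Q^i_k\big).
\end{equation}
We treat two choices of the continuation value.
\begin{itemize}
\item[(I)] \emph{Independent values} \citep{SZO22}: $v^i_k(s)=\max_{a^i}Q^i_k(s,a^i,\pi_k^{-i}(s))$. Here the MG has a single controller.
\item[(C)] \emph{Common values} \citep{BL22}: $v^i_k(s)=Q^i_k(s,\pi_k(s))$. Here the transitions are arbitrary.
\end{itemize}

Put $Q_k=Q_k^1$. Under (C), all the $Q_k^i$ equal $Q_k$. Under (I), induction on \eqref{eq:FP} shows that $Q^j_k-Q_k$ depends only on $(s,a^1)$, so it does not affect the best responses of any player $j\ne1$. In both cases, therefore, \emph{every player best responds in the common-payoff game $Q_k(s,\cdot)$}. Define
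\[
u_k(s)=Q_k(s,\pi_k(s)),\qquad \Gamma_k(s)=\Gamma(Q_k(s,\cdot),\pi_k(s)),\qquad \vartheta_k=v^1_k-u_k .
\]
In both cases $0\le\vartheta_k\le\Gamma_k$.

\begin{remark}[Classical fictitious play]\label{rem:classical}
In classical FP with potential $F$, the first action profile is arbitrary. Afterwards the players best respond to the empirical profile $x_k\in X$ of the first $k$ rounds. This is \eqref{eq:FP} with one state, $\gamma=0$, $Q_0=r=F$, $\pi_k=x_{k+1}$ and $\alpha_k=\beta_k=1/(k+2)$.
\end{remark}

\section{Convergence Rates and Proofs}\label{sec:results}

The rate is determined by the step sizes and the discount factor. Set
\begin{equation}\label{eq:eps}
b_k=(1-\gamma)\beta_k,\qquad \tau_k=\sum_{l\ge k}\alpha_l^2,\qquad \eps_k=\rho_k+\tau_k,
\end{equation}
where $\rho_0=1$ and $\rho_{k+1}=(1-b_k)\rho_k+\alpha_k^2$.

\begin{theorem}\label{thm:main}
Consider \eqref{eq:FP} in case (I) or (C), with step sizes such that
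\begin{itemize}
\item[(i)] $0<\beta_k\le\alpha_k<1$ and $\sum_k\beta_k=\infty$,
\item[(ii)] $\sum_k\alpha_k^2<\infty$ and $\alpha_k=O(\tau_k)$.
\end{itemize}
Then $\eps_k\to0$. Along every path, all limit points of $(\pi_k)$ are stationary NE with one and the same value $v_*$ and $Q$-function $Q_*$, and
\begin{equation}\label{eq:values}
\|Q_k-Q_*\|+\|V_{\pi_k}-v_*\|+\sum_{l\ge k}\alpha_l\|\Gamma_l\|=O(\eps_k).
\end{equation}
Moreover, $\Gap(\pi_k)=O(\eps_k^{2/3})$. If $n=2$, then $\Gap(\pi_k)=O(\eps_k\log(1/\eps_k))$.
\end{theorem}

Condition (ii) holds whenever $\alpha_k\asymp k^{-\sigma}$ with $1/2<\sigma\le1$. Solving the linear recursion for $\rho_k$ gives the following comparison of timescales.
\begin{itemize}
\item Let $\alpha_k=\beta_k=c/(k+c+1)$ and $\kappa=c(1-\gamma)$. Then $\eps_k$ has order $k^{-\kappa}$ if $\kappa<1$, order $\log k/k$ if $\kappa=1$, and order $1/k$ if $\kappa>1$.
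\item If $\alpha_k\asymp1/k$ and $\beta_k=o(1/k)$, then $\eps_k\asymp\prod_{l<k}(1-b_l)=k^{-o(1)}$.
\item If $\alpha_k\asymp k^{-\sigma}$ and $\beta_k\asymp k^{-\sigma'}$ with $1/2<\sigma<\sigma'<1$, then $\eps_k\asymp k^{1-2\sigma}$.
\end{itemize}
With one state and one action, $Q_k-Q_*=(Q_0-Q_*)\prod_{l<k}(1-b_l)$. The bound on $Q_k-Q_*$ is therefore sharp in the second regime, and in the first when $\kappa<1$. In particular, with empirical-frequency beliefs, separating the timescales turns a polynomial rate for $Q_k$ into a subpolynomial one.

\begin{corollary}\label{cor:classical}
Along every path of classical FP in a finite potential game, $F(x_k)$ converges to some $f_*$, and
\[
|F(x_k)-f_*|+\frac1k\sum_{l=k}^{2k}\Gamma(F,x_l)=O\Big(\frac{\log k}{k}\Big).
\]
Moreover,
\[
\Gamma(F,x_k)=\begin{cases}O(\log k/k)&\text{if }n=2,\\ O\big((\log k/k)^{2/3}\big)&\text{if }n\ge3.\end{cases}
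\]
\end{corollary}

The next theorem shows that these rates are optimal. By Remark~\ref{rem:classical}, it also shows that the exponent $2/3$ in Theorem~\ref{thm:main} cannot be increased.

\begin{theorem}\label{thm:lower}
In each case below there are a finite $n$-player identical-interest game $F$, a path of classical FP and a constant $c>0$ with the stated property.
\begin{itemize}
\item[(a)] For $n\ge2$: $\Gamma(F,x_k)\ge c\log k/k$ for all large $k$.
\item[(b)] For $n\ge3$: $\Gamma(F,x_k)\ge ck^{-2/3}$ for infinitely many $k$. If $n\ge8$, this can be achieved with all best responses after the first round unique.
\item[(c)] For $n\ge7$: $\Gamma(F,x_k)\ge c(\log k/k)^{2/3}$ for infinitely many $k$.
\end{itemize}
\end{theorem}

\begin{remark}[Dependence on the path]
The constants in the upper bounds depend on the path, and they must. Let two players receive $1$ if both choose action $1$, and $0$ otherwise. They may both play action $0$ for $T$ rounds and action $1$ afterwards. This is an FP path for every $T$, and its gap in round $2T$ is $1/2$.
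\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}

By \eqref{eq:eps},
\begin{equation}\label{eq:epsrec}
\eps_{k+1}=\eps_k-b_k\rho_k=(1-b_k)\eps_k+b_k\tau_k .
\end{equation}
The first form shows that $\eps_k$ decreases. The second, together with $\tau_k\to0$ and $\sum b_k=\infty$, shows that $\eps_k\to0$. Hence $\sum_{l\ge k}b_l\rho_l=\eps_k$.

The estimates are bounded, with $\|Q_k\|\le\max\{\|Q_0\|,\|r\|/(1-\gamma)\}$. Let $\Upsilon_k=r+\gamma P(u_k+\vartheta_k)-Q_k$, so that $Q_{k+1}=Q_k+\beta_k\Upsilon_k$. All players best respond in $Q_k(s,\cdot)$, and $\beta_k\le\alpha_k$. Multilinear expansion therefore gives
\begin{equation}\label{eq:u}
u_{k+1}(s)=u_k(s)+\alpha_k\Gamma_k(s)+\beta_k\Upsilon_k(s,\pi_k(s))+O(\alpha_k^2).
\end{equation}

The first lemma says that the estimates cannot overshoot their limits by much. Its proof is in Appendix~\ref{app:mono}.

\begin{lemma}\label{lem:mono}
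The limits $Q_*=\lim Q_k$ and $v_*=\lim u_k$ exist and satisfy $Q_*=r+\gamma Pv_*$. The errors $G_k=Q_*-Q_k$ and $h_k=v_*-u_k$ satisfy, entrywise,
\[
G_k\ge-C\eps_k,\qquad h_k\ge\sum_{l\ge k}\alpha_l\Gamma_l-C\eps_k .
\]
\end{lemma}

It remains to bound $G_k$ and $h_k$ from above. Equilibria may have different values, so no contraction is available. The following inequality replaces it. Its proof is in Appendix~\ref{app:gap}.

\begin{lemma}\label{lem:gap}
Fix $F_*:A\to\R$ and $f\in F_*(X)$. There are $C,\delta_0>0$ and $\eta\in(0,1]$ such that, for all $F:A\to\R$ and $x\in X$ with $\delta:=|f-F_*(x)|+\|F-F_*\|\le\delta_0$,
\begin{equation}\label{eq:gapineq}
\boxed{\,f-F_*(x)\le\Gamma(F,x)+C\delta^{1+\eta}.}
\end{equation}
\end{lemma}

Let $m_k$ be the largest of $0$ and the entries of $G_k$ and $h_k$. Then $m_k\to0$, and $\|G_k\|+\|h_k\|\le C(m_k+\eps_k)$ by Lemma~\ref{lem:mono}. Since $Q_*=r+\gamma Pv_*$,
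\[
\Upsilon_k=G_k-\gamma P(h_k-\vartheta_k)\ge G_k-\gamma m_k .
\]
Consequently
\begin{equation}\label{eq:G}
G_{k+1}\le(1-\beta_k)G_k+\beta_k\gamma m_k\le(1-b_k)m_k .
\end{equation}

Apply Lemma~\ref{lem:gap} with $F_*=Q_*(s,\cdot)$, $F=Q_k(s,\cdot)$, $x=\pi_k(s)$ and $f=v_*(s)$. We have $f\in F_*(X)$ because $F_*(\pi_k(s))\to f$ and $X$ is compact. There are finitely many states, so one $\eta$ serves for all of them. For large $k$ we obtain
\[
h_k(s)\le\Gamma_k(s)+G_k(s,\pi_k(s))+C(m_k+\eps_k)^{1+\eta}.
\]
Using \eqref{eq:u} and $\alpha_k\Gamma_k\ge\beta_k\Gamma_k$, we find
\begin{align*}
h_{k+1}(s)&\le h_k(s)-\beta_k\big[\Gamma_k(s)+G_k(s,\pi_k(s))\big]+\beta_k\gamma m_k+C\alpha_k^2\\
&\le(1-\beta_k)h_k(s)+\beta_k\gamma m_k+C\beta_k(m_k+\eps_k)^{1+\eta}+C\alpha_k^2 .
\end{align*}
Together with \eqref{eq:G}, this gives for large $k$
\begin{equation}\label{eq:m}
\boxed{\,m_{k+1}\le(1-b_k)m_k+Cb_k(m_k+\eps_k)^{1+\eta}+C\alpha_k^2.}
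\end{equation}
The nonlinear term costs only a constant factor, as shown in Appendix~\ref{app:rec}.

\begin{lemma}\label{lem:rec}
If $m_k\ge0$ tends to zero and satisfies \eqref{eq:m} for large $k$, then $m_k=O(\eps_k)$.
\end{lemma}

Hence $\|G_k\|$, $\|h_k\|$ and, by Lemma~\ref{lem:mono}, $\sum_{l\ge k}\alpha_l\|\Gamma_l\|$ are all $O(\eps_k)$.

Next we pass to the values in the MG. The Bellman operator of the profile $\pi_k$ is a $\gamma$-contraction with fixed point $V_{\pi_k}$. It maps $v_*$ to $Q_*(\cdot,\pi_k(\cdot))=v_*+O(\eps_k)$. Thus $\|V_{\pi_k}-v_*\|=O(\eps_k)$, which proves \eqref{eq:values}. Similarly, player $i$'s optimality operator against $\pi_k^{-i}$ is a $\gamma$-contraction that maps $v_*$ to $\max_{a^i}Q_*(\cdot,a^i,\pi_k^{-i}(\cdot))$. Comparing its fixed point with $v_*$ gives
\begin{equation}\label{eq:Gapbound}
\Gap(\pi_k)\le C\Big(\eps_k+\max_s\Gamma\big(Q_*(s,\cdot),\pi_k(s)\big)\Big).
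\end{equation}

So far we control the stage gaps only on average. Lipschitz continuity would turn this into a bound $O(\eps_k^{1/2})$ at each stage. The following lemma, proved in Appendix~\ref{app:peak}, gives the optimal exponent. Write $t_j=\sum_{l<j}\alpha_l$.

\begin{lemma}\label{lem:peak}
Fix $F:A\to\R$. Let $x_{j+1}=x_j+\alpha_j(a_j-x_j)$ with $x_j,a_j\in X$, and put $g_j=\Gamma(F,x_j)$. Let $W=\{j_0,\dots,j_1\}$ satisfy $t_k-t_{j_0}\ge1/2$ and $t_{j_1}-t_k\ge1/2$. Suppose that $0<\epsilon\le E\le1/2$, that $\sum_{j\in W}\alpha_jg_j\le E$, and that
\[
\alpha_j\le\epsilon,\qquad \nabla F(x_j)\cdot(a_j-x_j)\ge g_j-\epsilon\qquad\text{for all }j\in W.
\]
Then $g_k\le C\big(E^\sigma+\epsilon\log(1/\epsilon)\big)$, where $\sigma=1$ if $n\le2$ and $\sigma=2/3$ if $n\ge3$. The constant $C$ depends only on $F$.
\end{lemma}

For large $k$, choose $W$ with $t_k-t_{j_0}$ and $t_{j_1}-t_k$ in $[1/2,1]$. By \eqref{eq:epsrec}, $(1-\alpha_j)\eps_j\le\eps_{j+1}\le\eps_j$, so $\eps_j\le C\eps_k$ on $W$. Thus $\alpha_j$ and $\|Q_j-Q_*\|$ are $O(\eps_k)$ on $W$. By \eqref{eq:values}, Lemma~\ref{lem:peak} applies to $F=Q_*(s,\cdot)$ and $x_j=\pi_j(s)$ with $\epsilon=E=C\eps_k$. Now \eqref{eq:Gapbound} gives both bounds on $\Gap(\pi_k)$. Finally, $\Gap(\pi)$ and $V_\pi$ are continuous in $\pi$, so every limit point of $(\pi_k)$ is an NE with value $v_*$. \hfill$\square$

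\subsection{Proof of Corollary \ref{cor:classical}}

In the setting of Remark~\ref{rem:classical} we have $(k+2)\rho_{k+1}=(k+1)\rho_k+1/(k+2)$, so $\eps_k\asymp\log k/k$. The first claim is then \eqref{eq:values}. For the second, apply Lemma~\ref{lem:peak} to the rounds from $\lfloor k/2\rfloor$ to $2k$. The best responses are exact, so we may take $\epsilon=3/k$ and $E=C\log k/k$. Then $\epsilon\log(1/\epsilon)=O(\log k/k)$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

The notation in this subsection and in Appendices~\ref{app:a}--\ref{app:c} is independent of \S\ref{sec:FP}.

\paragraph{From polynomials to games.} Let $\Phi$ be a polynomial of degree at most $n$ on $\R^d$. Its polarization is the symmetric function $F:(\R^d)^n\to\R$ that is affine in each argument and satisfies $F(x,\dots,x)=\Phi(x)$. Give each of $n$ players the action set $\{0,1\}^d$ and the common payoff $F$.

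Suppose that all players have made the same choices so far, with mean $x\in[0,1]^d$. Then action $a$ earns $\Phi(x)+\frac1n\nabla\Phi(x)\cdot(a-x)$. Say that coordinate $j$ \emph{fires} if $a_j=1$. A common sequence of actions is thus an FP path exactly when, after the first round, $j$ fires whenever $\partial_j\Phi>0$ and does not fire whenever $\partial_j\Phi<0$. Best responses are unique when no partial derivative vanishes. The gap is
\begin{equation}\label{eq:coordgap}
\sum_j\max\big\{(1-x_j)\partial_j\Phi(x),\,-x_j\partial_j\Phi(x)\big\},
\end{equation}
and every term of this sum is nonnegative.

\paragraph{Counters.} We use coordinates $z$, $w_i$, $y_i$ and polynomials of the form
\begin{equation}\label{eq:Phi}
\Phi=-z-\frac12\sum_i\big[(y_i-w_i)^2+zy_i\big]+\Psi(y).
\end{equation}
In the first round only $z$ fires. Since $\partial_z\Phi\le-1$, it never fires again, and $z=1/k$ after $k$ rounds. Let $W_i=kw_i$ and $Y_i=ky_i$ be the integer counts. We call the pair $(w_i,y_i)$ a \emph{counter} and $\ell_i=k\,\partial_i\Psi(y)$ its \emph{load}. Then
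\begin{equation}\label{eq:forces}
k\,\partial_{w_i}\Phi=Y_i-W_i,\qquad k\,\partial_{y_i}\Phi=W_i-Y_i-\tfrac12+\ell_i .
\end{equation}

A counter is \emph{at rest} if $W_i=Y_i$. At rest, $w_i$ is indifferent, and \eqref{eq:forces} allows two operations. Each returns the counter to rest.
\begin{itemize}
\item \emph{Hold.} Neither coordinate fires. This requires $\ell_i\le1/2$.
\item \emph{Raise.} The coordinate $w_i$ fires. If $\ell_i>1/2$, then $y_i$ fires in the same round. Otherwise $y_i$ alone fires in the next round, which requires $\ell_i\ge-1/2$ in that round.
\end{itemize}
A raise increases $Y_i$ by one and takes one or two rounds. Notice that a counter can be raised against a small negative load. This is how discretization pushes the potential down.

A \emph{plan} tells each counter, whenever it is at rest, which operation to perform. Call a plan \emph{admissible} if there is a constant $K$ such that, however its raises are timed, $\ell_i\le K$ whenever counter $i$ holds and $\ell_i\ge-K$ whenever it is being raised. After replacing $\Psi$ by $\Psi/(2K)$, an admissible plan generates an FP path.

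Appendices~\ref{app:a}, \ref{app:b} and \ref{app:c} give polynomials $\Psi$ and plans for parts (a), (b) and (c). Their degrees are $2$, $3$ and $7$, and removing the ties in (b) raises the degree to $8$. Polarization then proves the theorem. \hfill$\square$

\section{Discussions and Conclusions}\label{sec:end}

The worst-case exponent of the Nash gap under FP is $1$ in two-player potential games and $2/3$ with three or more players. With suitable step sizes, the same exponents are achieved in identical-interest MGs. Several questions remain.

\begin{itemize}
\item \textbf{Few players.} For $3\le n\le6$ our bounds differ by a factor $(\log k)^{2/3}$. Our tie-free example needs eight players. We do not know whether three suffice, or whether the logarithm for two players can occur without ties.
\item \textbf{Constants.} Lemma~\ref{lem:gap} is not effective. It would be useful to identify classes of games and tie-breaking rules for which the asymptotic regime begins after polynomially many rounds.
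\item \textbf{Less information.} Theorem~\ref{thm:main} concerns synchronous, model-based updates, and in case (I) it assumes a single controller. Lemma~\ref{lem:gap} does not refer to any dynamic, so it may also yield rates for asynchronous and model-free learning.
\end{itemize}

\appendix

\section{Proof of Lemma \ref{lem:mono}}\label{app:mono}

Let $\Lambda_k=r+\gamma Pu_k-Q_k$, so that $\Upsilon_k=\Lambda_k+\gamma P\vartheta_k\ge\Lambda_k$. Then
\[
\Lambda_{k+1}=(1-\beta_k)\Lambda_k+\gamma P\big(u_{k+1}-u_k-\beta_k\vartheta_k\big).
\]
By \eqref{eq:u} and $\alpha_k\Gamma_k\ge\beta_k\vartheta_k$, the vector in parentheses is at least $\beta_k\min\Lambda_k-C\alpha_k^2$. Hence
\[
\min\Lambda_{k+1}\ge(1-b_k)\min\Lambda_k-C\alpha_k^2,
\]
and induction gives $\Upsilon_k\ge\Lambda_k\ge-C\rho_k$. Since $\sum_{j\ge k}\beta_j\rho_j=\eps_k/(1-\gamma)$ and $\tau_k\le\eps_k$, for all $l>k$ we obtain
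\[
Q_l-Q_k\ge-C\eps_k,\qquad u_l-u_k\ge\sum_{j=k}^{l-1}\alpha_j\Gamma_j-C\eps_k .
\]
Both sequences are bounded. Letting first $l\to\infty$ and then $k\to\infty$ shows that their lower and upper limits agree, so they converge. Letting $l\to\infty$ for fixed $k$ gives the two stated inequalities.

In particular, $\sum\beta_k\vartheta_k\le\sum\alpha_k\Gamma_k<\infty$. The series $\sum\beta_k\Upsilon_k$ converges because $Q_k$ does, so $\sum\beta_k\Lambda_k$ converges too. But $\Lambda_k\to r+\gamma Pv_*-Q_*$ and $\sum\beta_k=\infty$, so this limit is zero. \hfill$\square$

\section{Proof of Lemma \ref{lem:gap}}\label{app:gap}

We use two standard facts \citep{BCR98,vdD98}.
\begin{itemize}
\item The maximum of a continuous semialgebraic function over a semialgebraic family of nonempty compact sets is a semialgebraic function of the parameter, and a maximizer can be selected semialgebraically.
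\item A semialgebraic function $\phi(\delta)$ either vanishes for all small $\delta>0$ or is given there by a convergent Puiseux series. In the latter case $\phi\sim\kappa\delta^e$ for some $\kappa\ne0$ and rational $e$, and $\delta\phi'=(e+o(1))\phi$.
\end{itemize}

For $\delta>0$, define
\[
\omega(\delta)=\max\big\{f-F_*(x)-\Gamma(F,x):\ |f-F_*(x)|+\|F-F_*\|\le\delta\big\}.
\]
The feasible set is compact, and it is nonempty because $f\in F_*(X)$. Clearly $\omega(\delta)\le\delta$. If the lemma fails, the second fact therefore forces $\omega(\delta)\sim\kappa\delta$ with $\kappa>0$.

Choose a semialgebraic maximizer $(F(\delta),x(\delta))$ and put $g(\delta)=f-F_*(x(\delta))$. Then $\omega\le g\le\delta$, so $g$ has exponent one and
\[
\delta g'=g+o(\delta).
\]
Each coordinate $x^i_a(\delta)$ either vanishes identically or has an exponent $e^i_a\ge0$, with $\delta(x^i_a)'=(e^i_a+o(1))x^i_a$. In particular $\delta x'\to0$. Since $\|F-F_*\|\le\delta$, and the coordinates of each $(x^i)'$ sum to zero,
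\[
\delta g'=-\nabla F_*(x)\cdot\delta x'=-\nabla F(x)\cdot\delta x'+o(\delta)=\sum_{i,a}R^i_a(F,x)\,\delta(x^i_a)'+o(\delta).
\]
The regrets are bounded and nonnegative. A term with $e^i_a>1$ is thus $o(\delta)$, and a term with $e^i_a\le1$ is at most $(1+o(1))x^i_aR^i_a(F,x)$. By \eqref{eq:Gamma},
\[
g\le(1+o(1))\Gamma(F,x)+o(\delta).
\]
Since $\Gamma(F,x)=g-\omega\le\delta$, this gives $\omega\le o(\delta)$, a contradiction. \hfill$\square$

\section{Proof of Lemma \ref{lem:rec}}\label{app:rec}

Let $C$ be the constant in \eqref{eq:m}, and put $\xi_k=m_k+\eps_k+C\tau_k$. Then $\xi_k\to0$. By \eqref{eq:m} and \eqref{eq:epsrec},
\[
\xi_{k+1}\le(1-b_k)\xi_k+Cb_k\xi_k^{1+\eta}+(C+1)b_k\tau_k .
\]
The function $\phi(\xi)=\xi+\xi^{1+\eta/2}$ is increasing and $3$-Lipschitz on $[0,1]$. For $0\le b\le1/2$, the inequality $(1-b)^{\eta/2}\le1-\eta b/2$ gives
\[
\phi((1-b)\xi)\le(1-b)\phi(\xi)-\tfrac{\eta}{4}\,b\,\xi^{1+\eta/2}.
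\]
For large $k$ we have $b_k\le1/2$ and $3C\xi_k^{1+\eta}\le\frac\eta4\xi_k^{1+\eta/2}$. Hence
\[
\phi(\xi_{k+1})\le(1-b_k)\phi(\xi_k)+3(C+1)b_k\tau_k .
\]
Comparison with \eqref{eq:epsrec} shows by induction that $\phi(\xi_k)\le C'\eps_k$ for some $C'$. Since $m_k\le\phi(\xi_k)$, the lemma follows. \hfill$\square$

\section{Proof of Lemma \ref{lem:peak}}\label{app:peak}

Let $\chi=0$ if $n\le2$ and $\chi=1$ otherwise. Put $\lambda_0=8E^\sigma$.

\paragraph{Level sets.} For $\lambda_0\le\lambda<g_k$, let $l<k<m$ be the indices nearest to $k$ with $g_l,g_m\le\lambda$. They exist in $W$, since otherwise $\sum_W\alpha_jg_j\ge\lambda/2>E$. Define $d(\lambda)=\sum_{l<j<m}\alpha_j$, and set $d(\lambda)=0$ for $\lambda\ge g_k$. The function $d$ is nonincreasing, and
\begin{equation}\label{eq:d0}
d(\lambda)\le E/\lambda\le E^{1-\sigma}/8 .
\end{equation}

\paragraph{Approximate convexity.} Suppose that $d=d(\lambda)\ge\epsilon$. Put $D=t_m-t_l=d+\alpha_l$, so that $D\le2d\le1/4$. We can write $x_m=(1-\theta)x_l+\theta y$ with $y\in X$ and $\theta=1-\prod_{l\le j<m}(1-\alpha_j)\le D$. Then
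\[
x_m-x_l=\theta(y-x_l)=\frac{\theta}{1-\theta}(y-x_m).
\]
Apply the trapezoid rule to the derivative of $F$ along the segment from $x_l$ to $x_m$. The rule is exact if $F$ has degree at most two, and its error is $O(D^3)$ otherwise. By \eqref{eq:Gamma},
\begin{align*}
F(x_m)-F(x_l)&\le\tfrac12\big(\nabla F(x_l)+\nabla F(x_m)\big)\cdot(x_m-x_l)+C\chi D^3\\
&\le\tfrac12\Big(\theta g_l+\frac{\theta}{1-\theta}\,g_m\Big)+C\chi D^3\\
&\le\lambda D+\lambda D^2+C\chi D^3 .
\end{align*}
On the other hand, expanding $F$ one step at a time gives
\[
F(x_m)-F(x_l)\ge\sum_{l\le j<m}\alpha_jg_j-C\epsilon D .
\]
By Lipschitz continuity, $g_l\ge g_{l+1}-C\epsilon\ge\lambda-C\epsilon$. Combining these estimates, we get
\begin{equation}\label{eq:HH}
\sum_{l<j<m}\alpha_j(g_j-\lambda)\le C_1d\,\big(\lambda d+\chi d^2+\epsilon\big),
\end{equation}
where $C_1$ depends only on $F$.

\paragraph{Iteration.} For every $\mu>0$, the left side of \eqref{eq:HH} is at least $\mu\,d(\lambda+\mu)$. Write $d_\nu=d(\lambda_\nu)$. As long as $d_\nu\ge\epsilon$, define
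\[
\lambda_{\nu+1}=\lambda_\nu+2C_1\big(\lambda_\nu d_\nu+\chi d_\nu^2+\epsilon\big).
\]
Then $d_{\nu+1}\le d_\nu/2$. The iteration therefore stops at some $N\le\log_2(1/\epsilon)$, with $d_N<\epsilon$. The product $\prod_\nu(1+2C_1d_\nu)$ is at most $e^{C_1}$, so \eqref{eq:d0} gives
\[
\lambda_N\le C\big(\lambda_0+\chi d_0^2+N\epsilon\big)\le C\big(E^\sigma+\epsilon\log(1/\epsilon)\big).
\]
If $g_k\le\lambda_N$, we are done. Otherwise the index $m$ for the level $\lambda_N$ satisfies $t_m-t_k\le d_N<\epsilon$. Then $g_k\le g_m+C\epsilon\le\lambda_N+C\epsilon$. \hfill$\square$

\section{Proof of Theorem \ref{thm:lower}(a)}\label{app:a}

Use three counters, whose $y$-coordinates are called $u,\zeta_1,\zeta_2$ and whose counts are $U,Z_1,Z_2$. Take $\Psi=-H$, where
\begin{equation}\label{eq:H}
H=\zeta_1\big(u-\tfrac18\big)+\zeta_2\big(\tfrac14-u\big).
\end{equation}

The counter $u$ repeats a cycle of two phases. In a \emph{rise} it is raised until $U\ge k/4$. In a \emph{fall} it holds until $U\le k/8$. However the raises are timed,
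\[
k/8-O(1)\le U\le k/4+O(1),
\]
and each cycle multiplies $k$ by a bounded factor. We raise $\zeta_1$ once at the start of each rise and $\zeta_2$ once at the start of each fall. At all other times they hold. Thus $Z_1-Z_2=O(1)$, and $Z_1,Z_2\ge c\log k$ for large $k$.

The loads are
\[
\ell_u=Z_2-Z_1,\qquad \ell_{\zeta_1}=k/8-U,\qquad \ell_{\zeta_2}=U-k/4 .
\]
The first is bounded. The other two are bounded above at all times, and each is $O(1)$ while its counter is being raised. The plan is therefore admissible.

After $\Psi$ is scaled by $\kappa=1/(2K)$, equation \eqref{eq:forces} gives $\partial_{\zeta_1}\Phi+\partial_{\zeta_2}\Phi=-\kappa/8+O(1/k)$. For large $k$, one of these two derivatives is at most $-\kappa/20$. By \eqref{eq:coordgap}, the gap is at least $\kappa\min\{Z_1,Z_2\}/(20k)$, which has the required order. \hfill$\square$

\section{Proof of Theorem \ref{thm:lower}(b)}\label{app:b}

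Use seven counters and the cubic polynomial
\[
\Psi=-y_1y_2y_3+\tfrac12y_3(y_4-y_3)^2-\tfrac13(y_4-y_3)^3 .
\]
No rescaling will be needed. With $D=Y_4-Y_3$, the loads are $\ell_5=\ell_6=\ell_7=0$ and
\begin{align*}
k\ell_1&=-Y_2Y_3, & k\ell_3&=-Y_1Y_2+\tfrac12D^2-D(Y_3-D),\\
k\ell_2&=-Y_1Y_3, & k\ell_4&=D(Y_3-D).
\end{align*}

\paragraph{The plan.} Repeat the following eight instructions forever. Counters that an instruction does not raise hold.
\begin{enumerate}
\item Raise $Y_5$ to $(Y_6+2)^4$.
\item Raise $Y_6$ to $Y_5$. Write $J$ for this value of $Y_6$.
\item Raise $Y_7$ to $J^3$.
\item Raise $Y_3$ to $Y_4$.
\item Raise $Y_3$ and $Y_4$ together to $J^2$.
\item Raise $Y_2$ to $J$.
\item Raise $Y_1$ to $J^3$.
\item Raise $Y_4$ to $2J^2$.
\end{enumerate}
Let $I$ be the value of $Y_6$ at the start of a pass, so that initially $I=0$. The pass begins with $(Y_1,Y_2,Y_3,Y_4)=(I^3,I,I^2,2I^2)$, and $J=(I+2)^4$ is even.

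\paragraph{The loads.} We check that every counter being raised has load greater than $-1/2$. We also check that every load is less than $1/2$, except possibly $\ell_4$ while it is raised in instruction 8. The loads $\ell_1$ and $\ell_2$ are never positive.
\begin{itemize}
\item In instructions 1--3, $k\ell_3=-I^4/2$ and $\ell_4=0$. Every raise of $Y_7$ takes two rounds, so $k>2J^3$ from the end of instruction 3 on.
\item In instruction 4, $0\le D\le I^2\le Y_3\le2I^2$. In instruction 5, $D=0$. In both, $|k\ell_3|$ and $|k\ell_4|$ are at most $3I^4<J^3<k/2$. In particular, the two raises in instruction 5 each take two rounds and stay synchronized.
\item In instructions 6 and 7, $D=0$, so $\ell_3\le0=\ell_4$. The counter being raised has $k\ell_2=-I^3J^2$ or $k\ell_1=-J^3$, respectively. Both exceed $-k/2$.
\item In instruction 8, $0\le D\le Y_3=J^2$. Hence $\ell_4\ge0$ and $k\ell_3\le-J^4/2$. At the end, $\ell_4=0$.
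\end{itemize}
The plan therefore generates an FP path.

\paragraph{The gap.} Each raise takes at most two rounds, so $2J^3<k\le CJ^3$ during instruction 8. At some time in that instruction, counter 4 is at rest with $D=J^2/2$. At that time $y_4\le1/2$ and
\[
\partial_{y_4}\Phi=\frac{J^4}{4k^2}-\frac1{2k}\ge ck^{-2/3},
\]
provided that $J$ is large. By \eqref{eq:coordgap}, the gap is at least half of this. Such a time occurs in every pass, which proves the claim for $n\ge3$.

\paragraph{Removing the ties.} We now let the payoff itself carry out the plan. Add eight counters that do not appear in $\Psi$, with counts $N_1,\dots,N_8$. Raise $N_j$ once upon completing instruction $j$. The estimates above are unaffected. The affine functions
\[
\iota_1=1+N_8-N_1,\qquad \iota_j=N_{j-1}-N_j\quad(2\le j\le8)
\]
equal $1$ for the current instruction and $0$ for the others.

Let $\Theta_j$ be the target of instruction $j$, minus the count being raised, minus $1/2$. Here $J$ is written as $Y_6$, and in instruction 5 we use the count $Y_3$. Then $\Theta_j$ is a polynomial of degree at most $4$ in the counts. While instruction $j$ is current, $\Theta_j$ is positive until the target is reached and negative afterwards. For each counter $i$, set $\chi_i=\sum_j\iota_j\chi_{ij}$, where
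\[
\chi_{ij}=\begin{cases}\Theta_j&\text{if instruction $j$ raises counter $i$,}\\ -\Theta_j&\text{if counter $i$ has the count $N_j$,}\\ -1&\text{otherwise.}\end{cases}
\]
Each $\chi_i$ is a polynomial of degree at most $5$ in the counts $y/z$. Whenever counter $i$ is at rest, $\chi_i$ is positive if the plan raises it and negative if the plan holds it. This remains true in the second round of another counter's raise, because the counts $y/z$ have not yet changed.

First add $z^2y_4/4$ to $\Phi$. This increases $k\ell_4$ by $1/4$, which preserves the strict bounds $\pm1/2$ on the loads, and it leaves $\partial_z\Phi\le-1/2$. Along the path, $k^2\partial_{w_i}\Phi$ and $k^2\partial_{y_i}\Phi$ lie in $\frac14\mathbb Z$. The former vanishes only when counter $i$ is at rest. The latter never vanishes. For $i\ne4$ this is because the load inequalities are strict, and for $i=4$ it is because the value lies in $\frac14+\frac12\mathbb Z$.

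Finally, add
\[
\epsilon\,z^7\sum_iw_i\,\chi_i(y/z).
\]
This is a polynomial of degree $8$ that is divisible by $z^2$. For small $\epsilon>0$, on the unit cube with $z>0$, its derivatives in $w_i$ and $y_i$ are less than $z^2/4$ in absolute value, and its derivative in $z$ is less than $1/2$ in absolute value. It therefore changes the sign of no nonzero partial derivative along the path. At rest, it gives $\partial_{w_i}\Phi$ the sign of $\chi_i$. Thus no partial derivative vanishes, and the plan is the unique continuation of the first round. The derivative $\partial_{y_4}\Phi$ has changed by only $O(k^{-2})$, so the lower bound on the gap still holds. \hfill$\square$

\section{Proof of Theorem \ref{thm:lower}(c)}\label{app:c}

The construction of Appendix~\ref{app:a} lowers the potential by an amount of order $\log k/k$. We use two copies of it alternately, and we recover this amount in one burst at each changeover.

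Use counters with $y$-coordinates $u,\zeta_1,\dots,\zeta_4,v,p,q$ and counts $U,Z_1,\dots,Z_4,V,P,Q$. Let $H_0$ be \eqref{eq:H}, and let $H_1$ be the same expression with $\zeta_3,\zeta_4$ in place of $\zeta_1,\zeta_2$. Put
\[
\lambda=8v-1,\qquad h=3\lambda^2-2\lambda^3,\qquad \psi=-\tfrac13p^3+\tfrac32p^2q-2pq^2,
\]
and take
\[
\Psi=-(1-h)H_0-hH_1+\lambda^2(1-\lambda)^2\psi .
\]
This polynomial has degree $7$. For $0\le q\le p\le2q$,
\begin{equation}\label{eq:psi}
\partial_p\psi=(p-q)(2q-p)\ge0,\qquad \partial_q\psi=p\big(\tfrac32p-4q\big)\le0,\qquad |\psi|\le q^3 .
\end{equation}

\paragraph{The plan.} The counter $u$ cycles forever as in Appendix~\ref{app:a}. We \emph{credit} a cycle to one of the pairs $(\zeta_1,\zeta_2)$ and $(\zeta_3,\zeta_4)$ by raising its two members as described there. Thus $Z_1-Z_2$ and $Z_3-Z_4$ stay bounded, and
\[
k(H_0-H_1)=(Z_1-Z_3)/8+O(1).
\]
To \emph{lock} $v$ at $\lambda=0$, raise it exactly when $V<k/8$. To lock it at $\lambda=1$, raise it exactly when $V<k/4$. While $v$ is locked, $\lambda(1-\lambda)=O(1/k)$. The first pair is \emph{active} at the lock $\lambda=0$, and the second pair at the lock $\lambda=1$.

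Start with $v$ locked at $\lambda=0$, and repeat the following steps. The counters $p$, $q$ and $\zeta_i$ hold unless stated otherwise.
\begin{enumerate}
\item Credit whole cycles to the active pair, until a large time $T$ at which its counts exceed those of the other pair by at least $c_0\log T$. Each cycle multiplies time by a bounded factor, so this holds at all sufficiently late ends of cycles, with an absolute constant $c_0>0$. Then stop crediting.
\item Let $M$ be the largest even integer with $M^3\le c_0T^2\log T/16$. We take $T$ so large that $M\ge P,Q$. Raise $P$ and $Q$ to $M$.
\item Move $v$ to the other lock: raise it until $V\ge k/4$, or hold it until $V\le k/8$. When $\lambda$ first crosses $1/2$, start raising $P$ to $2M$. Lock $v$ on arrival.
\end{enumerate}
Step 3 ends by time $O(T)$. Since $M=o(T)$ and $\lambda$ changes by $O(1/T)$ per round, $\lambda=1/2+o(1)$ while $P$ is being raised in that step.

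\paragraph{The loads.} Loads are bounded during any fixed number of initial rounds, so we may assume that $k$ is large. Then $\lambda\in[-1/2,3/2]$, and hence $0\le h\le1$.

The loads on $u$ and the $\zeta_i$ are combinations of those in Appendix~\ref{app:a}, with weights $h$ and $1-h$. They satisfy the same bounds as there. The load on $v$ is
\[
\ell_v=16k\,\lambda(1-\lambda)\big[\,3(H_0-H_1)+(1-2\lambda)\psi\,\big].
\]
While $v$ is locked, the loads $\ell_v$, $\ell_p$ and $\ell_q$ are all $O(1)$, because $\lambda(1-\lambda)=O(1/k)$.

During step 3 we have $q\le p\le2q$, so \eqref{eq:psi} gives $\ell_q\le0\le\ell_p$. Moreover, $\ell_p=0$ whenever $p$ holds, because then $P\in\{M,2M\}$. We also have
\[
k\,|(1-2\lambda)\psi|\le2M^3/k^2\le\tfrac18c_0\log T,\qquad k\,|H_0-H_1|\ge\tfrac18c_0\log T-O(1).
\]
For large $T$, the bracket in $\ell_v$ therefore has the sign of $H_0-H_1$. This sign is positive when $v$ moves up and negative when it moves down. Since $\lambda(1-\lambda)\ge-O(1/k)$, we get $\ell_v\ge-O(1)$ on the way up and $\ell_v\le O(1)$ on the way down. All these bounds are uniform over the repetitions, so the plan is admissible.

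\paragraph{The gap.} Scale $\Psi$ by $\kappa=1/(2K)$. At some time $k\asymp T$ in step 3, the counter $p$ is at rest with $P=3M/2$ and $Q=M$. At that time $p=o(1)$ and
\[
\partial_p\Phi=\kappa\Big(\frac1{16}+o(1)\Big)\frac{M^2}{4k^2}-\frac1{2k}\ge c\Big(\frac{\log k}{k}\Big)^{2/3}.
\]
By \eqref{eq:coordgap}, the gap is at least of this order. Such a time occurs in every repetition. \hfill$\square$

\end{document}
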